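# STRONGLY EQUIVALENT NONISOMORPHIC MODELS FOR UNSUPERSTABLE THEORIES: A SHORT CONSTRUCTION

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of a theorem of Hyttinen and Shelah: an unsuperstable theory has nonisomorphic models which are equivalent in a long Ehrenfeucht–Fraïssé game. The index trees and the winning strategy are both given explicitly.

## 1. Introduction

In [HT] Hyttinen and Tuuri asked how long an Ehrenfeucht–Fraïssé game player ∃ can win between nonisomorphic models of a given theory. Their strongest answers include the unstable case. Hyttinen and Shelah then treated trees in [HS1] and arbitrary unsuperstable theories in [HS2]. Our subject is the main result of the latter paper.

**1.1 Theorem.** ([HS2]) *Suppose $\kappa<\mu$ are infinite regular cardinals, $\mu^\kappa=\mu$ and $\lambda=\mu^+$. Every complete theory $T$ with $|T|\le\lambda$ and $\kappa(T)>\kappa$ has models $\mathcal A,\mathcal B$ of power $\lambda$ with*
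$$\mathcal A\equiv^\lambda_{\mu\times\kappa}\mathcal B\quad\text{and}\quad\mathcal A\not\cong\mathcal B .$$

The further hypothesis $\lambda^{<\kappa}=\lambda$ of [HS2] is automatic, since $\lambda^\kappa=\lambda$.

We keep the basic idea of [HS1] and [HS2]: ∃ presses down the ordinals of cofinality $\mu$, with fewer than $\kappa$ exceptions at any stage of the play. The difficulty is to decide, at each pair of nodes, in which direction to press. In [HS2] the direction is coded into the trees by a linear order with $\lambda$ specially constructed automorphisms. The branches are then obtained by closing under a relation $R$, and the strategy comes from two hierarchies of partial isomorphisms.

The new point here is that a single rule replaces all this. A branch belongs to one of our trees if it follows a ladder and commits only boundedly many "faults", and ∃ *presses down on the side which has faulted more recently* (Lemma 3.3). The club guessing we need is proved in a few lines.

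Chapter 3 proves the theorem for $|T|<\lambda$. This is the standing assumption in Chapter 3 of [HS2], although the conclusion there is stated for $|T|\le\lambda$. The case $|T|=\lambda$ needs an additional argument, which we give in Chapter 4 with the same trees.

The other ingredients are adapted from earlier work. Lemma 2.3 is a variant of [HS2, 2.8–2.11], which goes back to Huuskonen [Hu]. Club guessing is due to Shelah, as is the exchange of brothers in Theorem 3.6, which [HS2] also uses. Theorem 4.1 adapts Shelah's comparison of two skeletons in one model ([Sh1, VIII §3], [Sh2, §3]). Theorem 4.5 combines his nonforking constructions [Sh1, IV] with the way Kojman and Shelah measure forking along a ladder [KS]. From model theory we quote only the existence of indiscernibles and, in Chapter 4, the basic properties of forking.

## 2. Basic definitions

This chapter fixes the notation and provides a linear order and a set of ladders. The cardinals and $T$ are always as in Theorem 1.1. We put $S=\{\alpha<\lambda\mid cf(\alpha)=\mu\}$. "Almost all $i$" means all sufficiently large $i<\kappa$, and limit ordinals count as even. For a linear order $\theta$, the sum of $\alpha$ copies of $\theta$ is written $\theta\times\alpha$.

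**2.1 Definition.** $\mathcal A\equiv^\lambda_{\mu\times\kappa}\mathcal B$ means that ∃ has a winning strategy in the following game. In each round $\zeta<\mu\times\kappa$, ∀ picks fewer than $\lambda$ elements of one model and ∃ matches them with elements of the other. She wins if the matching is always a partial isomorphism.

**2.2 Definition.** Let $\theta$ be the set of eventually zero $\omega$-sequences of ordinals $<\mu\times\omega$, ordered lexicographically, and let $L=\theta\times\lambda$. The *rank* $r(x)$ of $x\in L$ is the index of the copy of $\theta$ containing $x$. We write $e_\alpha$ for the least element of rank $\alpha$, and $L_\alpha=\{x\mid r(x)<\alpha\}$.

**2.3 Lemma.** *If $\gamma\le\beta<\lambda$, the interval $L_{\beta+2}-L_\gamma$ has an automorphism $\pi$ such that for every limit ordinal $\alpha\ne\gamma$,*
$$r(x)\le\alpha\ \Rightarrow\ r(\pi(x))<\alpha\qquad\text{for all }x\in dom(\pi).\tag{$*_\alpha$}$$

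**Proof.** We first show that $\theta\times(\alpha+1)\cong\theta$ for all $\alpha<\lambda$. Sorting sequences by their first entry gives $\theta\cong\theta\times(\mu\times\omega)$. This settles the case $\alpha\le\mu$, because then $\alpha+\mu\times\omega=\mu\times\omega$. For larger $\alpha$ we use induction. If $\alpha$ is a successor, then $\theta\times\alpha\cong\theta$. If $\alpha$ is a limit, cut it into $cf(\alpha)$ consecutive intervals of successor length to get $\theta\times\alpha\cong\theta\times cf(\alpha)$. Either way we are back in the first case.

So we can let $\pi$ map the elements with rank in $[\gamma,\beta]$ onto those of rank $\gamma$, and the elements of rank $\beta+1$ onto those with rank in $[\gamma+1,\beta+1]$. Suppose $r(x)\le\alpha$. If $r(x)\le\beta$, then $r(\pi(x))=\gamma<\alpha$. Otherwise $r(\pi(x))\le\beta+1<\alpha$. ∎

By Ulam's theorem, $S$ splits into $\lambda$ stationary sets. So we can fix $h:\lambda\to S$ such that $S\cap h^{-1}(\alpha)$ is stationary for every $\alpha\in S$. A *ladder* is a strictly increasing $c:\kappa\to S$ with $h(c(i+1))=c(i)$ for all odd $i$. By the choice of $h$, every cub subset of $\lambda$ contains a ladder.

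**2.4 Lemma.** *There is a set $C$ of ladders with pairwise distinct suprema such that every cub contains a member of $C$.*

**Proof.** At most $\mu^\kappa=\mu$ ladders have any given supremum. So the set of all ladders is a union of sets $C_\varepsilon$, $\varepsilon<\mu$, in each of which the suprema are distinct. If for every $\varepsilon$ some cub $E_\varepsilon$ contained no member of $C_\varepsilon$, then the cub $\bigcap_{\varepsilon<\mu}E_\varepsilon$ would contain no ladder. ∎

**2.5 Definition.** Let $W=L^{\le\kappa}$. Its elements are *nodes*, and those of length $\kappa$ are *branches*. We equip $W$ with the initial segment relation $\trianglelefteq$, the meet $\wedge$, the lexicographic order $<_{lex}$ and a predicate for each level. The *type* of a tuple of nodes is its quantifier-free type. A family $(a_\nu)_{\nu\in W}$ of finite tuples in a model is *indiscernible* if the type of $a_{\bar s}$ depends only on the type of $\bar s$. For $I\subseteq W$ let $I(\alpha)=I\cap L_\alpha^{\le\kappa}$.

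Note that $|W|=\lambda$, that $|W(\alpha)|\le\mu$ for $\alpha<\lambda$, and that $W(\alpha)=\bigcup_{\beta<\alpha}W(\beta)$ for $\alpha\in S$. All cubs below are obtained from these facts by closing under functions from $\lambda$ to $\lambda$.

**2.6 Theorem.** ([Sh1, VII §3]; see [Sh2, Lemma 1.11]) *There are formulas $\varphi_i$, $i<\kappa$, of $T$, a Skolemized model of $T$ in a vocabulary of power $|T|$, and an indiscernible family $(a_\nu)_{\nu\in W}$ in it, such that for all branches $\eta$, all $i<\kappa$ and all $x\in L$,*
$$\models\varphi_i(a_\eta,a_{(\eta\restriction i)^\frown x})\iff x=\eta(i).$$

For $L^{<\kappa}\subseteq I\subseteq W$, let $EM(I)$ be the Skolem hull of $\{a_\nu\mid\nu\in I\}$, reduced to the vocabulary of $T$. It is a model of $T$ of power $\lambda$.

## 3. On nonstructure of theories of power less than λ

Here we define two trees, show that their models are equivalent, and then show that the models are not isomorphic. Only the last step uses $|T|<\lambda$. Fix $C$ as in Lemma 2.4.

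**3.1 Definition.** (i) Let $\nu$ be a node and $j$ an odd ordinal with $j+1<length(\nu)$. Then $j$ is a *0-fault* of $\nu$ if $r(\nu(j))>h(r(\nu(j+1)))$, and a *1-fault* if $r(\nu(j))\ge h(r(\nu(j+1)))$. Let $m_n(\nu)$ be the supremum of the $n$-faults of $\nu$.

(ii) A branch $\eta$ *follows* a ladder $c$ if $r(\eta(i))=c(i)$ for almost all even $i$.

(iii) For $n<2$,
$$I_n=L^{<\kappa}\cup\{\eta\in L^\kappa\mid \eta\text{ follows some }c\in C\text{ and }m_n(\eta)<\kappa\}.$$

Thus, if $\eta$ follows $c\in C$, then
$$\eta\in I_0\iff r(\eta(i))\le c(i)\text{ for almost all odd }i,$$
$$\eta\in I_1\iff r(\eta(i))< c(i)\text{ for almost all odd }i.$$
In particular $I_1\subseteq I_0$, and the branch $\eta_c=(e_{c(i)})_{i<\kappa}$ lies in $I_0-I_1$.

**3.2 Definition.** Let $\pi$ be an automorphism of $L_\gamma$. For $\eta\in W(\gamma)$ define a node $\xi=f_\pi(\eta)$ of the same length by recursion:
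$$\xi(i)=\begin{cases}\eta(i)&\text{if $i$ is even,}\\ \pi(\eta(i))&\text{if $i$ is odd and }m_0(\eta\restriction i)\le m_1(\xi\restriction i),\\ \pi^{-1}(\eta(i))&\text{otherwise.}\end{cases}$$

The entry $\eta(i)$ is moved by an automorphism of $L_\gamma$ which depends only on $\eta\restriction i$. Hence $f_\pi$ is an automorphism of $W(\gamma)$. Also, $\pi\subseteq\pi'$ implies $f_\pi\subseteq f_{\pi'}$.

**3.3 Lemma.** *If $\pi$ satisfies $(*_\alpha)$ for all but fewer than $\kappa$ ordinals $\alpha\in S$, then $f_\pi$ maps $I_0(\gamma)$ onto $I_1(\gamma)$.*

**Proof.** Let $\eta\in W(\gamma)$ be a branch and $\xi=f_\pi(\eta)$. They have the same even entries, so we may assume that both follow $c\in C$. For almost all $i$, $(*_{c(i)})$ holds.

Suppose $\eta\in I_0$ and $\xi\notin I_1$. Then $m_0(\eta\restriction i)$ is bounded below $\kappa$ and $m_1(\xi\restriction i)$ is not. So for almost all odd $i$ we have $\xi(i)=\pi(\eta(i))$ and $r(\eta(i))\le c(i)$, and therefore $r(\xi(i))<c(i)$. Thus $\xi\in I_1$, a contradiction.

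Suppose $\xi\in I_1$ and $\eta\notin I_0$. In the same way, for almost all odd $i$ we have $\eta(i)=\pi(\xi(i))$ and $r(\xi(i))<c(i)$, and therefore $r(\eta(i))<c(i)$. Thus $\eta\in I_0$, a contradiction. ∎

**3.4 Theorem.** *(i) Suppose that ordinals $\beta_\zeta<\lambda$, $\zeta<\mu\times\kappa$, are presented one at a time. Then ∃ can answer each $\beta_\zeta$ with an isomorphism $I_0(\gamma)\to I_1(\gamma)$, where $\beta_\zeta<\gamma<\lambda$, which preserves even entries and extends her earlier answers.*

*(ii) $EM(I_0)\equiv^\lambda_{\mu\times\kappa}EM(I_1)$.*

**Proof.** (i) Let $\gamma_0=0$ and $\gamma_{\zeta+1}=\max(\gamma_\zeta,\beta_\zeta)+2$, and take suprema at limits. In round $\zeta$, ∃ chooses an automorphism of $L_{\gamma_{\zeta+1}}-L_{\gamma_\zeta}$ by Lemma 2.3. The union $\pi$ of her choices so far is an automorphism of $L_{\gamma_{\zeta+1}}$. It satisfies $(*_\alpha)$ for every $\alpha\in S$ other than the $\gamma_\varepsilon$, $\varepsilon\le\zeta$.

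If $\gamma_\varepsilon\in S$, then $cf(\varepsilon)=\mu$, so $\varepsilon$ has the form $\mu\times j$. Since $\zeta<\mu\times\kappa$, there are fewer than $\kappa$ such $\varepsilon\le\zeta$. By Lemma 3.3, ∃ can answer with $f_\pi\restriction I_0(\gamma_{\zeta+1})$.

(ii) Choose $\beta_\zeta$ so that the move of ∀ lies in the hull of $I_0(\beta_\zeta)$ or of $I_1(\beta_\zeta)$. By indiscernibility, the maps from (i) induce an increasing chain of isomorphisms between the corresponding hulls. ∎

The branch $\eta_c$ enters every interval $[c(i),c(i+1))$. The next lemma says that a node of $I_1$ jumps over almost all the odd ones.

**3.5 Lemma.** *Let $c\in C$ and $\xi\in I_1$. For almost all odd $i$, every initial segment of $\xi$ which lies in $W(c(i+1))$ lies in $W(c(i))$.*

**Proof.** Let $\delta=\sup c$, and let $\rho$ be the longest initial segment of $\xi$ in $W(\delta)$. If the ranks in $\rho$ are bounded below $\delta$, the claim is clear.

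Otherwise, since $cf(\delta)=\kappa$, $\rho=\xi$ is a branch and each of its final segments has ranks cofinal in $\delta$. So the ladder in $C$ which $\xi$ follows has supremum $\delta$, and must be $c$. Choose $j_0$ such that for $j\ge j_0$, $r(\xi(j))=c(j)$ if $j$ is even and $r(\xi(j))<c(j)$ if $j$ is odd. Let $i\ge j_0$ be odd and so large that $\xi\restriction j_0\in W(c(i))$. Then $\xi\restriction(i+1)\in W(c(i))$, while $\xi\restriction(i+2)\notin W(c(i+1))$. ∎

**3.6 Theorem.** *If $|T|<\lambda$, there is no elementary embedding of $EM(I_0)$ into $EM(I_1)$.*

**Proof.** Suppose $g$ is one. For $\nu\in I_0$ write $g(a_\nu)=t_\nu(a_{\bar s_\nu})$, where $t_\nu$ is a tuple of terms and $\bar s_\nu$ is a finite tuple from $I_1$ closed under meets. There are at most $\mu$ terms and at most $\mu$ types of finite tuples of nodes. So there is a cub $E$ such that for all $\alpha\in E\cap S$:

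(a) if $\nu\in I_0(\alpha)$, then $\bar s_\nu\subseteq W(\alpha)$;

(b) if $\sigma\in L_\alpha^{<\kappa}$, $\bar\rho\subseteq W(\alpha)$ is finite and $\nu=\sigma^\frown x$ with $x\in L$, then there is $\nu'=\sigma^\frown x'$ with $x'\in L_\alpha$ such that $t_{\nu'}=t_\nu$ and $\bar s_{\nu'}\bar\rho$ has the type of $\bar s_\nu\bar\rho$.

Take $c\in C$ contained in $E$. Let $\eta=\eta_c$ and $\bar s_\eta=(\xi_0,\dots,\xi_n)$. Choose an odd $i$ for which Lemma 3.5 holds for every $\xi_k$, and put $\alpha=c(i)$ and $\beta=c(i+1)$. Let $\rho_k$ be the longest initial segment of $\xi_k$ in $W(\beta)$, so that $\rho_k\in W(\alpha)$. Apply (b) to $\bar\rho$ and $\nu=\eta\restriction(i+1)$. The resulting $\nu'$ differs from $\nu$, because $r(\eta(i))=\alpha$. By (a), $\bar s_\nu$ and $\bar s_{\nu'}$ lie in $W(\beta)$.

If $\xi_k\neq\rho_k$, the entry of $\xi_k$ after $\rho_k$ lies above all of $L_\beta$. Then for every $\sigma\in W(\beta)$,
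$$\sigma\wedge\xi_k=\sigma\wedge\rho_k,\qquad \sigma<_{lex}\xi_k\iff(\sigma<_{lex}\rho_k\text{ or }\rho_k\trianglelefteq\sigma).$$
So the type over $\bar s_\eta$ of a tuple from $W(\beta)$ is determined by its type over $\bar\rho$. Hence $\bar s_\eta\bar s_\nu$ and $\bar s_\eta\bar s_{\nu'}$ have the same type. Since $t_\nu=t_{\nu'}$, so do $g(a_\eta a_\nu)$ and $g(a_\eta a_{\nu'})$. But $\varphi_i(a_\eta,a_\nu)$ holds and $\varphi_i(a_\eta,a_{\nu'})$ fails. ∎

Theorems 3.4 and 3.6 prove Theorem 1.1 for $|T|<\lambda$.

## 4. On nonstructure of theories of power λ

When there are $\lambda$ terms, clause (b) above is no longer available. In this chapter we keep the trees and the strategy, and change the way models are built on them. We assume only $|T|\le\lambda$.

**4.1 Theorem.** *Theorem 1.1 holds if $T$ is unstable.*

**Proof.** Order $L^\kappa$ by first differences, using the order of $L$ at even places and its converse at odd places. Let $K$ be this order followed by a decreasing $\omega$-sequence $\omega^*$. Since $T$ is unstable, some Skolemized model of $T$ contains an indiscernible sequence of finite tuples indexed by $K$ and ordered by an asymmetric formula $x\prec y$ of $T$.

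For $X\subseteq S$, let $J_X\subseteq K$ consist of $\omega^*$, the branches of $I_1$, and those branches $\eta$ of $I_0$ for which $h(r(\eta(0)))\in X$. Let $M_X$ be the reduct of the hull of $J_X$. The set of branches of $I_1$ is nonempty and closed under changing fewer than $\kappa$ entries, so $|M_X|=\lambda$.

The maps $f$ of Theorem 3.4(i) preserve $\eta(0)$ and the order of $K$. To play between $J_X$ and $J_Y$, ∃ fixes $\omega^*$ and uses $f$, $f^{-1}$ or the identity, according as $h(r(\eta(0)))$ is in $X-Y$, in $Y-X$ or in neither. Hence $M_X\equiv^\lambda_{\mu\times\kappa}M_Y$ for all $X,Y$.

Suppose that all the $M_X$ are isomorphic to one model $M$. Since $\lambda^\omega<2^\lambda$, there are $X\not\subseteq Y$ whose skeletons $(a_s)_{s\in J_X}$ and $(b_s)_{s\in J_Y}$, transferred to $M$, agree on $\omega^*$. Write each $a_s$ as a tuple of terms in the $b$'s, and each $b_s$ as a tuple of terms in the $a$'s. Let $Z_s$ be the finite set of indices used for $a_s$ and $b_s$, as far as these are defined. Indiscernibility gives the following, and likewise with the skeletons interchanged.

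(1) If $s\in J_X$, $t,u\in J_Y$ and the closed interval between $t$ and $u$ misses $Z_s$, then $a_sb_t$ and $a_sb_u$ have the same type in $M$.

Let $E$ be a cub such that for $\alpha\in E\cap S$, $I_1(\alpha)$ contains a branch and $s\in W(\alpha)$ implies $Z_s\subseteq W(\alpha)\cup\omega^*$. Choose $\alpha_0\in E\cap S$ with $h(\alpha_0)\in X-Y$, and then $c\in C$ contained in $E-(\alpha_0+1)$. Put $\alpha_i=c(i)$ for $i>0$. Then $\eta=(e_{\alpha_i})_{i<\kappa}$ lies in $J_X-J_Y$.

Let $K_i$ be the convex set of all branches extending $\eta\restriction i$, and let $D_i=K_i\cap I_1(\alpha_i)\subseteq J_X\cap J_Y$. Every element of $L_{\alpha_i}$ occurs as $u(i)$ for some $u\in D_i$. Let $<_i,\prec_i$ denote $<,\prec$ if $i$ is even and their converses if $i$ is odd. Thus $D_i<_iK_{i+1}$. We prove by induction on $i$:

(2) If $s\in D_i$ and $t\in K_{i+1}$, then $a_s\prec_ib_t$ when $t\in J_Y$, and $b_s\prec_ia_t$ when $t\in J_X$.

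The two halves have the same proof, so we treat the first. Points of $K_i$ which are $\ge_it$ have rank at least $\alpha_i$ at place $i$, so they are not in $Z_s$. By (1) it suffices to find $u\in J_Y$ such that $u>_iK_i$, $a_s\prec_ib_u$, and $Z_s$ misses the interval from $K_i$ (excluded) to $u$ (included).

- If $i=0$, take $u\in\omega^*$ below $Z_s\cap\omega^*$. Then $a_s\prec a_u=b_u$.
- If $i=k+1$, take $u\in D_k$. The points of the interval have rank in $[r(u(k)),\alpha_k)$ at place $k$, so the interval misses $Z_s$ if $r(u(k))$ is large enough.
- If $i$ is a limit, take an odd $k<i$ with $Z_s\cap K_k\subseteq K_i$, and any $u\in D_k$.

In the last two cases $s\in K_{k+1}$, and $k$ and $i$ have opposite parity. So $u>_iK_i$, and the induction hypothesis gives $b_u\prec_ka_s$, that is, $a_s\prec_ib_u$. This proves (2).

Since $\eta\notin J_Y$ and $Z_\eta\subseteq J_Y$, there is an even $k$ with $K_k\cap Z_\eta=\emptyset$. Take $u\in D_k$ and $v\in D_{k+1}$. By (2), $b_u\prec a_\eta\prec b_v$. As $u,v\in K_k$, this contradicts (1). ∎

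From now on $T$ is stable. We work in its monster model and write $\downarrow$ for nonforking independence. The plan is to choose the Skolem witnesses independently of each other. We need the Ramsey theorem for trees which underlies Theorem 2.6, and a standard computation with forking.

**4.2 Theorem.** ([Sh1, VII §3]; see [Sh2, §1]) *Let $N$ be any structure whose universe includes $W$. Some elementary extension of $N$ contains an indiscernible family $(b_\nu)_{\nu\in W}$ such that, for each $\bar s$, every formula true in $N$ of all tuples of nodes of the type of $\bar s$ is true of $b_{\bar s}$.*

A detailed proof for height $\omega$ is in [KKS, Theorem 4.3]. The form above follows from it by compactness, since finitely many nodes and their meets occupy finitely many levels.

**4.3 Lemma.** *Let $<^*$ be a well-ordering extending a partial order $(P,<)$. Suppose that $a_p\downarrow_{a_{<p}}a_{<^*p}$ for all $p\in P$. Then $a_U\downarrow_{a_{U\cap V}}a_V$ whenever $U,V\subseteq P$ are closed downwards under $<$.*

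**Proof.** Add the elements of $U\cup V$ in the order $<^*$, using finite character at limits. Let $U',V'$ be the parts of $U,V$ before $p$, and assume the claim for them. If $p\in U-V$, then $a_p\downarrow_{a_{U'}}a_{V'}$, and transitivity applies. The case $p\in V-U$ is symmetric. If $p\in U\cap V$, then $a_{U'}\downarrow_{a_{V'}}a_p$. Hence $a_{U'}\downarrow_{a_{U'\cap V'}}a_{V'}a_p$, and we may move $a_p$ into the base. ∎

Since $\kappa(T)>\kappa$, there is a forking chain of length $\kappa$. So there are finite tuples $d_j$, $j\le\kappa$, such that $d_\kappa$ forks with $d_{i+1}$ over $d_{\le i}$ for every $i<\kappa$. We take $d_j$ empty if $j$ is $0$ or a limit below $\kappa$.

Define a set $P=\bigcup_{n<\omega}P^n$ of formal terms as follows. Let $P^0=W$; a node of length $j$ will name a tuple as long as $d_j$. To get $P^{n+1}$, add to $P^n$ a term $F_{n,\psi}(\bar p)$, naming one element, for each formula $\psi(x,\bar y)$ and each finite tuple $\bar p$ from $P^n$ which fits $\bar y$.

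The *base* of $F_{n,\psi}(\bar p)$ is $\bar p$, and the base of a node is the sequence of its proper initial segments. In both cases we write $\bar p$ for the base of $p$. Let $<$ be the partial order generated by putting each $p$ above the members of its base. Isomorphisms between substructures of $W$ act on terms by substitution.

**4.4 Lemma.** *There is a family $(a_p)_{p\in P}$ such that:*

*(i) for every branch $\eta$, $(a_{\eta\restriction j})_{j\le\kappa}$ has the type of $(d_j)_{j\le\kappa}$;*

*(ii) if $p=F_{n,\psi}(\bar p)$, then $\models\exists x\,\psi(x,a_{\bar p})\to\psi(a_p,a_{\bar p})$;*

*(iii) if $n$ is least with $p\in P^n$, then $a_p\downarrow_{a_{\bar p}}\{a_q\mid q\in P^n,\ q\not\ge p\}$;*

*(iv) for every isomorphism $f$ between substructures of $W$, the map $a_p\mapsto a_{f(p)}$ is elementary.*

**Proof.** Fix a well-ordering of $P$ which extends $<$ and has each $P^n$ as an initial segment. Suppose the stages before $n$ are complete. Choose the tuples of stage $n$ one by one, each independent from all earlier tuples over $a_{\bar p}$. For $n=0$, the type of $a_pa_{\bar p}$ is prescribed by (i). For $n>0$, choose this type to satisfy (ii) and to depend only on $\psi$ and the type of $a_{\bar p}$. In either case it is unchanged when the tuple of nodes in $p$ is replaced by one of the same type. Clause (iii) follows by transitivity from Lemma 4.3, applied in $P^n$ to $\{q\mid q\le p\}$ and $\{q\mid q\not\ge p\}$.

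To obtain (iv), write each $p\in P^n$ as $t(\bar s)$, where $\bar s$ lists the occurrences of nodes in $p$. Let $N$ consist of a model of $T$ containing the $a_p$, the set $W$ as a second sort, and the coordinates of the functions $\bar s\mapsto a_{t(\bar s)}$, made total arbitrarily. Apply Theorem 4.2, and replace $a_{t(\bar s)}$ by the value of the corresponding function at $b_{\bar s}$. Now (iv) holds on $P^n$.

The types of the $a_pa_{\bar p}$ have not changed, so (i) and (ii) persist. By symmetry of forking, (iii) says that no tuple $a_{\bar q}$, with all $q\not\ge p$, satisfies a formula $\chi(\bar z,a_p,a_{\bar p})$ which forks over $a_{\bar p}$. Which $\chi$ fork depends only on the type of $a_pa_{\bar p}$, and substitution preserves $q\not\ge p$. So (iii) persists too. Finally, the earlier stages already satisfied (iv), so their type has not changed, and an automorphism moves them back to their old places. ∎

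**4.5 Theorem.** *Theorem 1.1 holds if $T$ is stable.*

**Proof.** Take the family of Lemma 4.4. By (iii), Lemma 4.3 applies to it. For $n<2$ let $Q_n$ be the set of terms all of whose nodes are in $I_n$. Let $\mathcal A$ and $\mathcal B$ be the sets of elements occurring in $a_{Q_0}$ and $a_{Q_1}$. By (ii) and the Tarski–Vaught test they are models of $T$. They have power $\lambda$, because the $a_\nu$ of level 1 are independent and nonalgebraic. By (iv) and Theorem 3.4(i), $\mathcal A\equiv^\lambda_{\mu\times\kappa}\mathcal B$.

Number the function symbols $F$ by ordinals below $\lambda$. Let $Q_n(\alpha)$ consist of the terms built from nodes in $I_n(\alpha)$ and symbols numbered below $\alpha$. This set is closed downwards and has power at most $\mu$. Put $A_\alpha=a_{Q_0(\alpha)}$ and $B_\alpha=a_{Q_1(\alpha)}$.

Suppose $g:\mathcal A\to\mathcal B$ is an isomorphism. There is a cub $E$ such that $g[A_\alpha]=B_\alpha$ for $\alpha\in E\cap S$. Take $c\in C$ contained in $E$, and let $\eta=\eta_c$. Then $g(a_\eta)\subseteq a_U$, where $U$ is the downward closure of a finite subset of $Q_1$. Apart from finitely many terms, $U$ consists of the initial segments of finitely many nodes of $I_1$. So by Lemma 3.5 there is an odd $i$ such that, with $\alpha=c(i)$ and $\beta=c(i+1)$,
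$$U\cap Q_1(\beta)\subseteq Q_1(\alpha).$$

By Lemma 4.3, $g(a_\eta)\downarrow_{B_\alpha}B_\beta$, and so $a_\eta\downarrow_{A_\alpha}A_\beta$. The initial segments of $\eta$ in $Q_0(\alpha)$ form the set $V=\{\eta\restriction j\mid j\le i\}$, so Lemma 4.3 also gives $a_\eta\downarrow_{a_V}A_\alpha$. By transitivity, $a_\eta\downarrow_{a_V}A_\beta$. But $A_\beta$ contains $a_{\eta\restriction(i+1)}$, with which $a_\eta$ forks over $a_V$ by (i). ∎

Theorems 4.1 and 4.5 together give Theorem 1.1 in full.

**4.6 Conclusion.** *If $\kappa<\mu$ are infinite regular cardinals, $\mu^\kappa=\mu$, $\lambda=\mu^+$, and $T$ is complete with $|T|\le\lambda$ and $\kappa(T)>\kappa$, then $T$ has two nonisomorphic models of power $\lambda$ which are $\equiv^\lambda_{\mu\times\kappa}$-equivalent.*
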